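# Copious graphs: a combinatorial characterization and sharp embedding theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Betti, Borovik, Finkel, Sturmfels and Zacovic proved that three notions of a copious graph agree, and that a copious graph with a universal vertex embeds $\mathcal M_{0,n}$ in a torus. We add three equivalent conditions, one topological and one purely combinatorial. We replace the universal vertex by weaker hypotheses with sharp bounds. We show that some hypothesis is necessary: for a copious graph, the map to the torus can have arbitrarily large degree. Every 8-connected graph compatible with momentum conservation is copious and has a birational map, and 8 is optimal. We also prove the bipyramid conjecture of these authors and disprove their hypertree conjecture.

## 1. Introduction

Let $G=(V,E)$ be a simple graph with $n\ge4$ vertices and at least one edge. Its kinematic space is
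$$\mathcal K=\mathcal K_G=\Big\{s\in\mathbb C^E:\ \sum_j s_{ij}=0\text{ for all }i\Big\}.$$
The codimension $\kappa$ of $\mathcal K$ is $n$ minus the number of bipartite components of $G$. Each $s\in\mathcal K$ defines a one-form $\omega_s=\sum s_{ij}\,d\log(x_i-x_j)$ on $\mathcal M_{0,n}$. The scattering equations are $\omega_s(x)=0$.

Put $\Sigma(x)=\{s\in\mathcal K:\omega_s(x)=0\}$, and let $\Sigma_G$ be the span of these spaces for generic $x$. The scattering matroid has rank
$$r(G)=|E|-\dim\Sigma(x)\le\kappa+n-3\qquad(x\text{ generic}).$$
We call $G$ *rigid* if equality holds. We call $G$ *compatible* if no coordinate $s_{ij}$ vanishes on $\mathcal K$. Equivalently, deleting an edge never changes the number of bipartite components [1, Proposition 2.2]. In this language, [1, Definition 3.8] reads:

> $G$ is **copious** if it is compatible, rigid, and $\Sigma_G=\mathcal K$.

Let $T$ be the quotient of $(\mathbb C^*)^E$ by the rescalings $z_{ij}\mapsto t_it_jz_{ij}$. Its character lattice is $\mathcal K\cap\mathbb Z^E$. Lift the points $x_i\in\mathbb P^1$ to vectors $p_i\in\mathbb C^2$, and write $[p_i,p_j]$ for their determinants. These define
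$$\varphi:\mathcal M_{0,n}\to T,\qquad x\mapsto([p_i,p_j])_{ij\in E}.$$
The closure of the image is $\mathcal M_G$. The graph is **topologically copious** if $\varphi$ is an embedding.

### Previous results

The main theorem of [1] (Theorem 1.3) says that the definition above is equivalent to a geometric and an algebraic one, and that a copious graph *with a universal vertex* is topologically copious.

Without a universal vertex, [1] proves the embedding property for complete bipartite graphs and bipyramids. It also checks by computer that $\varphi$ is generically injective for all copious graphs with $n\le8$. It conjectures:

- a formula for the ML degree $\mu(G)$ when $\mathcal M_G$ is smooth (Conjecture 7.1);
- that irreducible hypertrees are topologically copious (Conjecture 8.6);
- that the bipyramid has $\mu(G)=n-4$ (Conjecture 8.7).

Yang [12] identified the conjectured formula with $\frac12|P_G'(2)|$, where $P_G$ is the chromatic polynomial, and with the absolute Euler characteristic of a graphical moduli space. Both [1] and [12] prove the formula for graphs with a universal vertex.

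The scattering matroid is Kalai's 2-hyperconnectivity matroid [7]; see [1, Remark 3.6]. Bernstein [2] characterized its independent sets. Garamvölgyi, Jackson, Jordán and Villányi [5] proved that $k_d$-connected bipartite graphs are $d$-birigid for some $k_d=O(d^3)$. For $d=2$ this says that sufficiently connected bipartite graphs are rigid. Rigidity alone does not imply copiousness.

### New results

For $I\subseteq V$, let $s_I$ be the sum of $s_{ij}$ over the edges inside $I$. We use three combinatorial notions.

- A set $I$ is *unbalanced* on a closed walk of even length if the numbers of odd-numbered and even-numbered steps with both ends in $I$ differ.
- A *zigzag* of a linear ordering $\sigma$ of $V$ is a closed walk $v_0<v_1>v_2<\cdots>v_{2k}=v_0$.
- Let $G_\sigma$ have $2n$ vertices $i^+,i^-$, and an edge $i^+j^-$ for each $ij\in E$ with $i<j$. The ordering is *good* if $G_\sigma$ has exactly $n+3-\kappa$ components, counting isolated vertices.

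**Theorem A.** For every compatible graph, the following are equivalent.

1. $G$ is copious.
2. $G$ is rigid, and every $s_I$ that vanishes on $\Sigma(x)$ for generic $x$ vanishes on $\mathcal K$.
3. Every hyperplane of $\mathcal K$ contains $n-3$ elements whose forms $\omega_s$ have nonzero cup product in $H^{n-3}(\mathcal M_{0,n},\mathbb C)$.
4. $G$ has a good ordering, and every vertex set that is unbalanced on some even closed walk is unbalanced on a zigzag of some good ordering.

Condition (2) replaces the sum over all generic fibres by a test on one fibre. Condition (4) refers only to the graph.

Call $G$ *edge-generated* if its vertices can be ordered so that the first two are adjacent and each later vertex has two earlier neighbours. Call it *triangle-generated* if those two neighbours can always be chosen adjacent.

**Theorem B.**

(a) Every edge-generated graph is topologically copious. A copious graph is topologically copious if it has a vertex of degree at least $n-2$, or has minimum degree greater than $n/2$, or has $n\le7$.

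(b) A triangle-generated graph is copious if and only if it is 3-connected. In that case $\mathcal M_G$ is smooth and $\mu(G)=\frac12|P_G'(2)|$. In particular, the bipyramid has $\mu(G)=n-4$.

Triangle-generated graphs include the 2-connected graphs with a universal vertex, the 2-connected chordal graphs, and the graphs of triangulated closed connected surfaces.

**Theorem C.** If $G$ is 8-connected, then $\varphi$ is birational onto $\mathcal M_G$. If $G$ is also compatible, then it is copious.

An 8-connected graph fails to be compatible only if it is non-bipartite and becomes bipartite after deleting one edge.

**Theorem D.**

(a) For $m\ge4$, two copies of $K_m$ joined by a perfect matching form a copious graph for which $\varphi$ is not injective.

(b) There is a copious graph with a vertex of degree $n-3$ for which $\varphi$ contracts a curve.

(c) For every $k\ge1$, there is a copious graph for which $\varphi$ has degree $2^k$ onto its image.

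(d) There is an irreducible hypertree that is not topologically copious.

(e) There is a 7-connected compatible bipartite graph that is not rigid.

Thus the universal-vertex hypothesis of [1] cannot simply be deleted, even if "embedding" is weakened to "generically injective".

Parts (a) and (b) show that all three bounds in Theorem B(a) are sharp. The graph in (a) is $m$-connected, so no constant connectivity bound forces an embedding. Part (e) shows that 8 is optimal in Theorem C. In particular, the optimal constant in [5] for $d=2$ is $k_2=8$.

We do not settle Conjecture 7.1 of [1] for all graphs, and we do not claim that condition (4) can be checked in polynomial time.

## 2. Symmetries

The forms $\omega_s$ are the pullbacks of the invariant forms on $T$. Identify each tangent space of $T$ with $\mathcal K^*$. Then the image of $d\varphi_x$ is the annihilator of $\Sigma(x)$. Hence $G$ is rigid exactly when $\varphi$ is generically finite. For a subgraph $H$, extension by zero gives $\Sigma_H\subseteq\Sigma_G$.

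Let $\Lambda(G)$ be the complex vector space of rational vector fields $\xi$ on $\mathcal M_{0,n}$ such that $\omega_s(\xi)$ is constant for every $s\in\mathcal K$.

**Lemma 1.** If $G$ is rigid, then $\Lambda(G)$ is isomorphic to the annihilator of $\Sigma_G$ in $\mathcal K^*$. This annihilator is the space of invariant vector fields on $T$ tangent to $\mathcal M_G$. A compatible graph is copious if and only if $\Lambda(G)=0$.

*Proof.* If $G$ is rigid, then $\xi\mapsto d\varphi(\xi)$ is injective. It maps $\Lambda(G)$ onto the constant vectors that lie in the image of $d\varphi_x$ for generic $x$. This gives both descriptions.

If $G$ is not rigid, the forms $\omega_s$ have a nonzero common kernel over the function field. So $\Lambda(G)\ne0$. ∎

Let $a,b$ be distinct vertices, and let $A$ be a union of components of $G-a-b$. In coordinates with $x_a=0$ and $x_b=\infty$, define the *bending*
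$$\beta_{ab,A}=\sum_{i\in A}x_i\,\partial/\partial x_i.$$
These fields are analogous to the bending flows of [8]. We have $\omega_s(\beta_{ab,A})=s_{A\cup\{a\}}$, so $\beta_{ab,A}\in\Lambda(G)$. The bending is zero on $\mathcal M_{0,n}$ exactly when $A$ is empty or equals $V\setminus\{a,b\}$. Therefore **every copious graph is 3-connected**.

## 3. Proof of Theorem A

The boundary of $\overline{\mathcal M}_{0,n}$ is a normal crossing divisor $D$ with components $D_I=D_{V\setminus I}$, where $2\le|I|\le n-2$. The form $\omega_s$ is a section of $\Omega^1(\log D)$, with residue $s_I$ along $D_I$. Given an ordering of $V$, let $I_k$ be the set of its first $k$ vertices.

**Lemma 2.** For a subspace $W\subseteq\mathcal K$, the following are equivalent.

(i) The forms $\omega_s$, $s\in W$, span the cotangent space at a generic point.

(ii) Some $n-3$ of these forms have nonzero cup product.

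(iii) For some ordering, $s_{I_2},\dots,s_{I_{n-2}}$ are linearly independent on $W$.

*Proof.* Consider the forms $\Omega=\omega_{s^1}\wedge\dots\wedge\omega_{s^{n-3}}$ with $s^a\in W$. Condition (i) says that one of them is nonzero.

By Brieskorn's theorem [3], the algebra generated by the logarithmic differentials of a hyperplane arrangement injects into the cohomology of its complement. Since $\mathcal M_{0,n}$ is such a complement, (i) and (ii) are equivalent.

For any ordering, $D_{I_2},\dots,D_{I_{n-2}}$ meet transversally in a point. The iterated residue of $\Omega$ there is $\pm\det(s^a_{I_k})$. So (iii) implies (i).

For the converse, we show that a nonzero logarithmic top form on $\overline{\mathcal M}_{0,n}$ has a nonzero iterated residue for some ordering with any prescribed first element $i$. This is trivial for $n=3$.

For $n\ge4$, consider the general fibre of the map forgetting $i$. Dividing by a local top form on the base gives a nonzero one-form on this $\mathbb P^1$. Its poles are simple and lie at the other marked points, and it must have a pole. So the residue of the top form along some $D_{\{i,j\}}\cong\overline{\mathcal M}_{0,n-1}$ is a nonzero logarithmic top form. Apply induction, with the node as first element. ∎

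For an ordering $\sigma$, put
$$\Sigma_\sigma=\{s\in\mathcal K:s_{I_2}=\dots=s_{I_{n-2}}=0\}.$$
On $\mathcal K$ we have $s_I=s_{V\setminus I}$, so $s_{I_k}$ vanishes automatically for $k=0,1,n-1,n$. Taking consecutive differences shows that $s\in\Sigma_\sigma$ exactly when, at each vertex, the sums of $s_{ij}$ over earlier and over later neighbours both vanish.

Thus $\Sigma_\sigma$ is the kinematic space of the bipartite graph $G_\sigma$. Its codimension in $\mathbb C^E$ is $2n$ minus the number of components of $G_\sigma$. So $\sigma$ is good exactly when $s_{I_2},\dots,s_{I_{n-2}}$ are independent on $\mathcal K$. By Lemma 2, $G$ is rigid if and only if it has a good ordering. This last statement is a form of Bernstein's theorem [2].

Let $W\subset\mathcal K$ be a hyperplane. A linear map $\mathcal K\to\mathbb C^{n-3}$ is surjective on $W$ exactly when it is surjective and its kernel is not contained in $W$. Hence:

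- (i) says that $G$ is rigid and $\Sigma_G\not\subseteq W$;
- (iii) says that $\Sigma_\sigma\not\subseteq W$ for some good $\sigma$.

Compatibility gives $\mathcal K\neq0$, so the first statement proves (1)⇔(3). The two statements together show that, for rigid $G$,
$$\Sigma_G=\sum_{\sigma\text{ good}}\Sigma_\sigma.$$

The kinematic space of any graph is spanned by the alternating sums of edges along even closed walks; see the circuits in [1, Lemma 2.1]. The functional $s_I$ is nonzero on such a vector exactly when $I$ is unbalanced on the walk. Closed walks in $G_\sigma$ correspond to zigzags. This proves (2)⇔(4).

Clearly (1) implies (2). For the converse, suppose that $G$ is rigid and $\Sigma_G\ne\mathcal K$. Let $U\subseteq\mathcal M_{0,n}$ be the open set where $d\varphi$ is injective. The vector bundle
$$\mathcal V=\{(x,s):x\in U,\ s\in\Sigma(x)\}$$
is irreducible of dimension $\dim\mathcal K$. It projects into the smaller space $\Sigma_G$, so every nonempty fibre has positive dimension.

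Take $(x,s)\in\mathcal V$. Then $\omega_s$ vanishes at every point of some irreducible curve $C\subseteq U$. Since $\varphi$ is an immersion on $U$, some character $u\in\mathcal K\cap\mathbb Z^E$ is nonconstant on $C$. It has a zero on the complete normalization of $C$, lying over a point $y\in\overline{\mathcal M}_{0,n}$.

The divisor of this character on $\overline{\mathcal M}_{0,n}$ is $\sum u_ID_I$. So $y\in D_I$ for some $I$ with $u_I\ne0$. By continuity, the section $\omega_s$ of $\Omega^1(\log D)$ vanishes at $y$. Taking the residue gives $s_I=0$.

Thus $\mathcal V$ is covered by finitely many sets $\{s_I=0\}$, where each $s_I$ is nonzero on $\mathcal K$. By irreducibility it lies in one of them, so (2) fails. ∎

## 4. Proof of Theorem B

### 4.1 The embedding

Number the vertices in an edge-generating order. For $v\ge3$, let $a,b$ be its two chosen earlier neighbours. Given $z\in(\mathbb C^*)^E$, with the convention $z_{ji}=-z_{ij}$, define
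$$p_1=(1,0),\qquad p_2=(0,z_{12}),\qquad p_v=\frac{z_{vb}\,p_a+z_{av}\,p_b}{[p_a,p_b]}.\tag{4.1}$$

A quotient of a torus by a subtorus splits, so we may regard $T$ as a subtorus of $(\mathbb C^*)^E$. Let $O\subseteq T$ be the open set where (4.1) is defined and gives pairwise independent vectors. We obtain a morphism $\psi:O\to\mathcal M_{0,n}$.

If $z=\varphi(x)$, then $z_{ij}=[p_i,p_j]$ for suitable lifts of the $x_i$. After applying an element of $SL_2$, these lifts satisfy (4.1), by Cramer's rule. Hence $\varphi(x)\in O$ and $\psi\varphi=\mathrm{id}$. So $\varphi$ is a closed embedding into $O$.

### 4.2 The three bounds

Let $G$ be copious, and hence 3-connected. The set *generated* by an edge is obtained by repeatedly adding vertices that have two neighbours in the current set. A vertex outside the final set has at most one neighbour in it.

**A vertex $o$ has degree at least $n-2$.** The neighbourhood of $o$ is obtained by deleting at most two vertices, so it is connected. An edge at $o$ therefore generates all neighbours of $o$. It then generates the remaining vertex, if there is one.

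**The minimum degree exceeds $n/2$.** Suppose an edge generates a set $U$ of size $m<n$. Vertices outside $U$ have degree at most $n-m$, so $2\le m<n/2$. Some vertex of $U$ has degree at most $m-1+(n-m)/m$. This convex function of $m$ equals $n/2$ at both $m=2$ and $m=n/2$, a contradiction.

**We have $n\le7$.** Copiousness gives $r(G-e)=r(G)=\kappa+n-3$ for every edge $e$. So $|E|\ge2n-3$, and $|E|\ge2n-2$ if $G$ is not bipartite.

If $G$ is triangle-free, Mantel's theorem and minimum degree at least three leave only $K_{3,3}$ and $K_{3,4}$. These are topologically copious by [1, Theorem 6.2].

Otherwise let $U$ be a largest set generated by an edge, so $|U|\ge3$. Suppose $R=V\setminus U$ is nonempty. Each vertex of $R$ has at least two neighbours in $R$, so $|R|$ is 3 or 4.

- If $|R|=4$, then $|U|=3$ and $R$ spans at least $12-3-4=5$ edges. So some edge generates all of $R$, contradicting the choice of $U$.
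- If $|R|=3$, then $R$ is a triangle joined to $U$ by three edges. Deleting one of these leaves rank at most $(2|U|-3)+3+2=2n-4$, a contradiction.

This proves (a).

### 4.3 Triangle-generated graphs

A 2-connected graph with a universal vertex is triangle-generated, by the first argument of §4.2.

So is every connected graph whose vertex neighbourhoods are connected. Indeed, let $U\ne V$ be the set built so far, and choose $u\in U$ with a neighbour outside $U$. Some edge in the neighbourhood of $u$ leaves $U$, and its outer end can be added. This covers the chordal graphs and surfaces mentioned in the introduction.

**Lemma 3.** If $G$ is triangle-generated, then $\Lambda(G)$ is spanned by the bendings $\beta_{ab,A}$ with $ab\in E$.

*Proof.* We build $G$ from a triangle, for which $\Lambda=0$, by two operations. All intermediate graphs are connected, non-bipartite, and rigid by §4.1. In this proof, all bendings are along edges.

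*Adding a vertex.* Suppose $G'$ is obtained from $G$ by joining a new vertex $v$ to the ends of an edge $ab$. Then $\dim\mathcal K$ grows by one and $\Sigma_G\subseteq\Sigma_{G'}$. Lemma 1 gives $\dim\Lambda(G')\le\dim\Lambda(G)+1$.

The neighbours of $v$ are adjacent, so every bending of $G$ lifts to a bending of $G'$ under the map forgetting $v$. The bending $\beta_{ab,\{v\}}$ is nonzero and projects to zero. Hence the bendings span $\Lambda(G')$.

*Adding an edge.* Suppose $G'=G+k\ell$, so $\Lambda(G')\subseteq\Lambda(G)$. Modulo bendings of $G'$, any $\xi\in\Lambda(G')$ has the form
$$\xi=\sum\lambda_{ab}\,\beta_{ab,A(ab)}.$$
Here $ab$ runs over the edges whose ends separate $k$ from $\ell$ in $G$, and $A(ab)$ is the component containing $k$.

Since $G$ is connected and non-bipartite, some $s\in\mathcal K_{G'}$ has $s_{k\ell}=1$. In $\omega_s(\beta_{ab,A(ab)})$, the old edges contribute a constant. The new edge contributes $x_k/(x_k-x_\ell)$ when $x_a=0$ and $x_b=\infty$. Therefore
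$$\omega_s(\xi)=\text{constant}+\sum\lambda_{ab}\frac{(x_k-x_a)(x_\ell-x_b)}{(x_k-x_\ell)(x_a-x_b)}.$$
Only the term indexed by $ab$ has a pole along $x_a=x_b$. So every $\lambda_{ab}$ is zero. ∎

Now let $G$ be triangle-generated and 3-connected. All bendings vanish, so $\Lambda(G)=0$.

The graph is also compatible. Otherwise some $G-ab$ would be bipartite, so every triangle would contain $ab$. Every vertex lies in a triangle, so all other vertices would be adjacent to $a$ and $b$, and pairwise non-adjacent. This contradicts 3-connectivity.

Hence $G$ is copious. The converse was proved in §2.

### 4.4 The ML degree

Let $G$ be triangle-generated and copious. Let $Y$ be the space of configurations with $x_i\ne x_j$ for $ij\in E$, modulo $PGL_2$. Fixing the first triangle at $0,1,\infty$ identifies $Y$ with an open subset of $(\mathbb P^1)^{n-3}$. The map $\varphi$ extends to $Y$.

In (4.1), each $ab$ is now an edge. Replacing the denominator by $z_{ab}$ gives vectors $p_i(z)$ that are regular on all of $T$. Any vectors realizing $z$ are $SL_2$-equivalent to these. Thus $\varphi(Y)$ is the closed set defined by
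$$[p_i(z),p_j(z)]=z_{ij}\qquad(ij\in E),$$
and $z\mapsto p(z)$ inverts $\varphi$ on it. Hence $\mathcal M_G\cong Y$ is smooth.

By Huh's theorem [6], in the form of [1, Theorem 5.3], we have $\mu(G)=|\chi(Y)|$. We compute $\chi(Y)$ as in [12]. Let $\pi_G(k)$ count the partitions of $V$ into $k$ independent sets. Stratifying $Y$ by coincidences gives $\pi_G(k)$ copies of $\mathcal M_{0,k}$, so
$$\chi(Y)=\sum_{k\ge3}(-1)^{k-3}(k-3)!\,\pi_G(k)=\tfrac12P_G'(2).$$
The last equality follows from $P_G(t)=\sum_k\pi_G(k)\,t(t-1)\cdots(t-k+1)$.

For the bipyramid, put $m=n-2$. The $m$-cycle has chromatic polynomial $C(t)=(t-1)^m+(-1)^m(t-1)$, and
$$P_G(t)=t\,C(t-1)+t(t-1)\,C(t-2).$$
Hence $\frac12P_G'(2)=C'(1)+C'(0)=(-1)^m(2-m)$, so $\mu(G)=n-4$. ∎

## 5. Proof of Theorem C

We count degrees of freedom along a random ordering of the vertices. This idea comes from Villányi's work [11] on the conjecture of Lovász and Yemini [10]. Here we apply it to transcendence degrees.

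**Proposition 4.** Let $G$ be 8-connected, and let $F\supset\mathbb C$ be an algebraically closed field. Suppose $p_i,q_i\in F^2$ satisfy the following.

- The $2n$ coordinates of the $p_i$ are algebraically independent over $\mathbb C$.
- The $q_i$ are pairwise linearly independent.
- For $ij\in E$, we have $[q_i,q_j]=c_{ij}[p_i,p_j]$ with $c_{ij}\in\mathbb C^*$.

Then there is $g\in SL_2(F)$ such that $q_i$ is parallel to $gp_i$ for all $i$.

*Proof.* Suppose not. Enlarge $F$ and apply a generic element of $SL_2$ to all the $q_i$. Each $q_i$ then has a coordinate transcendental over $\mathbb C(p)$. Writing $w_i=(p_i,q_i)$, we get
$$\operatorname{trdeg}_{\mathbb C}\mathbb C(w_i:i\in J)>2|J|\qquad\text{for all nonempty }J\subseteq V.\tag{5.1}$$
We will find a set $J$ violating this.

**Bodies and joints.** For $g\in SL_2(F)$, let $V_g=\{i:q_i\parallel gp_i\}$. If $g\ne\pm g'$, then $|V_g\cap V_{g'}|\le2$.

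A *body* is a connected component of some $G[V_g]$ that contains a vertex together with all its neighbours in $G$. A body $B$ has at least nine vertices, so it determines its matrix $g_B$ up to sign. Distinct bodies that meet have $g_B\ne\pm g_{B'}$. By assumption, no body is all of $V$.

A vertex is *interior* if it lies in exactly one body and that body contains all its neighbours. All other vertices are *joints*. Partition the set $J$ of joints into $J_0,J_1,J_2$, according as a joint lies in no body, one body, or at least two bodies.

Every body $B$ has at least eight joints. This is clear if it has no interior vertex. Otherwise its joints separate that vertex from $V\setminus B$. If there are no bodies, every vertex is a joint. So $J\ne\varnothing$.

**Costs.** We reveal elements of $F$ in stages. An element is *known* if it is algebraic over the field generated by $\mathbb C$ and what has been revealed. The *cost* of a step is the increase in transcendence degree. The *excess* of a vertex $v$ is the cost of revealing $w_v$, minus 2.

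For $i\in B$, write $q_i=\tau_i g_Bp_i$. Along edges of $B$ we have $\tau_i\tau_j=c_{ij}$, so any one $\tau_i$ determines the others. Put $h_B=(g_B,(\tau_i)_{i\in B})$.

If $w_i$ is known for $j$ vertices of $B$, then $h_B$ costs at most $\rho_j$, as given below. The last row defines a weight used later.

| $j$ | $0$ | $1$ | $2$ | $\ge3$ |
|---|---|---|---|---|
| $\rho_j$ | $4$ | $2$ | $1$ | $0$ |
| $f(j)$ | $1$ | $1$ | $1/2$ | $-1/2$ |

Indeed, for $j=0$ the matrix costs at most 3 and the $\tau_i$ cost at most 1. For $1\le j\le3$, prescribing the images of $j$ points of $\mathbb P^1$ leaves $3-j$ parameters for $g_B$, and the $\tau_i$ are then determined.

Given $h_B$, the vector $p_v$ determines $q_v$ for $v\in B$. So in this situation any $v\in B$ has excess at most $\min(2,\rho_j)$.

**Stage 1.** For each $v\in J_2$, choose two bodies $B,B'$ containing it. Reveal the $w_v$ for $v\in J_2$ in uniformly random order.

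Suppose $j$ vertices of $B$ and $j'$ vertices of $B'$ have been revealed before $v$. We claim that the excess of $v$ is at most $f(j)+f(j')$.

If $\min(j,j')\le2$, this follows from the table and the bound $\min(2,\rho_j,\rho_{j'})$. If $j,j'\ge3$, then $h_B$ and $h_{B'}$ are known, and $p_v$ is an eigenvector of the non-scalar matrix $g_B^{-1}g_{B'}$. Its direction is therefore known, so the excess is at most $-1$. This proves the claim.

Put $m_B=|B\cap J_2|$ and $S(m)=\sum_{j<m}f(j)$. For each vertex that chose $B$, the number $j$ is uniform on $\{0,\dots,m_B-1\}$. At most $m_B$ vertices chose $B$. So the expected total excess in this stage is at most $\sum_B\max(0,S(m_B))$.

**Stage 2.** Reveal every $h_B$. This costs at most $\sum_B\rho_{m_B}$.

We have $S(m)=m$ for $m\le2$, and $S(m)=(8-m)/2$ for $m\ge3$. Since each body has at least eight joints,
$$\max(0,S(m_B))+\rho_{m_B}\le\max\Big(0,\frac{8-m_B}{2}\Big)\le\frac{|B\cap J_1|}{2}.$$
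The first two stages therefore cost at most $2|J_2|+|J_1|/2$.

**Stage 3.** Order all of $J$ uniformly at random, and reveal the remaining $w_v$ in this order.

*Let $v\in J_1$ lie in the body $B$.* Its excess is at most 0. It has a neighbour $u\notin B$. This neighbour is a joint, since otherwise $v$ would lie in a second body. With probability at least $1/2$, the vector $w_u$ is already known.

The equation of the edge $vu$ reads
$$[p_v,\ \tau_vg_B^{-1}q_u-c_{vu}p_u]=0.$$
The second vector is nonzero, because $u\notin V_{g_B}$. So if $w_u$ is known, the direction of $p_v$ is known. The expected excess of $v$ is at most $-1/2$.

*Let $v\in J_0$.* All its neighbours are joints. Each known neighbour $u$ imposes a linear equation on $w_v$. Up to signs and order, its coefficient vector is $\ell_u=(c_{vu}p_u,q_u)$. These vectors are pairwise independent.

They span a space of dimension at least three. Otherwise $q_u=c_{vu}hp_u$ for all neighbours $u$ and one invertible matrix $h$. The edge equations would then give $q_v=hp_v/\det h$, placing $v$ in a body.

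Choose eight neighbours whose vectors have rank at least three. The number $j$ of them preceding $v$ is uniform on $\{0,\dots,8\}$. Given the first two, at least one of the other six lies outside their span. So for $j\ge2$, the preceding vectors have rank at least three with probability at least $(j-2)/6$. Their expected rank is at least
$$\frac19\Big(1+\sum_{j=2}^8\Big(2+\frac{j-2}{6}\Big)\Big)=\frac{37}{18}>2.$$
The cost of $w_v$ is at most 4 minus this rank, so its expected excess is negative.

The total cost does not depend on the orders chosen. Adding the three stages shows that it is at most $2|J|$, contradicting (5.1). ∎

*Proof of Theorem C.* Let $c\in T$ satisfy $c\,\mathcal M_G=\mathcal M_G$. Let the $p_i$ have indeterminate coordinates, let $F$ be the algebraic closure of $\mathbb C(p)$, and let $x\in\mathcal M_{0,n}(F)$ be the corresponding point.

The point $c\,\varphi(x)$ is generic in $\mathcal M_G$, so it equals $\varphi(y)$ for some $y\in\mathcal M_{0,n}(F)$. Any such $y$ has lifts $q_i$ satisfying the hypotheses of Proposition 4. Hence $y=x$, and so $c=1$.

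Taking $c=1$ shows that the geometric generic fibre of $\varphi$ is one point. Thus $\varphi$ is birational and $G$ is rigid.

We have also shown that no nontrivial translation preserves $\mathcal M_G$. So no nonzero invariant vector field is tangent to it. Lemma 1 finishes the proof. ∎

## 6. Proof of Theorem D

The graphs in (a) and (b) are compatible, because they remain connected and non-bipartite after deleting any edge. Those in (c) and (e) are compatible, because they are bipartite and have no bridge.

### (a) Two cliques joined by a matching

Use coordinates $x_i$ and $y_i$ on the two cliques, with $x_i$ matched to $y_i$. Let $\xi\in\Lambda(G)$.

The functional $s\mapsto\omega_s(\xi)$ vanishes on $\Sigma_G$. Since $K_m$ is copious, it vanishes on the kinematic space of each clique. By rigidity of $K_m$, the field $\xi$ acts on each clique as an infinitesimal Möbius transformation. We may therefore represent it by
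$$\dot y_i=0,\qquad\dot x_i=\alpha+2\beta x_i+\gamma x_i^2,\qquad\alpha,\beta,\gamma\in\mathbb C(x,y).$$

Let $s$ be the alternating vector of the 4-cycle through the $i$th and $j$th matching edges. Then $\omega_s(\xi)=h_i+h_j$, where
$$h_i=\frac{\alpha+\beta(x_i+y_i)+\gamma x_iy_i}{x_i-y_i}.$$
So every $h_i$ is constant, and the determinant with rows
$$\big(1,\ x_i+y_i,\ x_iy_i,\ h_i(x_i-y_i)\big),\qquad1\le i\le4,$$
vanishes identically.

The $3\times3$ minors of the first three columns are nonzero. Interchanging $x_i$ with $y_i$ and subtracting therefore gives $h_i=0$ for $i\le4$. Then $\alpha=\beta=\gamma=0$, so $G$ is copious.

Now choose general $t_1,\dots,t_m,\lambda$. The configurations
$$(x_i,y_i)=(t_i,\lambda t_i)\qquad\text{and}\qquad(x_i,y_i)=(t_i,\lambda^{-1}t_i)$$
are distinct points of $\mathcal M_{0,2m}$. Their edge differences are related by rescaling each $y$-vertex by $-\lambda^{-1}$. So they have the same image under $\varphi$.

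### (b) A contracted curve

Take vertices $o,u,v,a_i,b_i$ for $1\le i\le4$, and edges $oa_i,\ ob_i,\ ua_i,\ a_ib_i,\ b_iv$. Here $n=11$ and $o$ has degree 8.

An element of $\mathcal K$ is determined by the three vectors $(s_{ua_i})$, $(s_{a_ib_i})$, $(s_{b_iv})$. The only conditions are that each has sum zero. Thus $T=((\mathbb C^*)^4/\mathbb C^*)^3$. With $x_o=\infty$, the map is $\varphi=(A,B,C)$, where
$$A_i=x_u-x_{a_i},\qquad B_i=x_{a_i}-x_{b_i},\qquad C_i=x_{b_i}-x_v.$$

The only relation is that $A+B+C$ is a multiple of $\mathbf 1=(1,1,1,1)$. So $\mathcal M_G$ is the irreducible hypersurface $\det(\mathbf 1,A,B,C)=0$. It has dimension 8, so $G$ is rigid.

An invariant vector field tangent to this hypersurface gives the same weight to all monomials $A_iB_jC_k$ with $i,j,k$ distinct. Changing one index shows that the weights are constant within each of $A,B,C$. The field is therefore zero on $T$, and $G$ is copious by Lemma 1.

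Finally, fix general $t_i$ and set
$$x_u=0,\qquad x_{a_i}=t_i,\qquad x_{b_i}=1+\lambda(t_i-1),\qquad x_v=1+\lambda.$$
Then $A,B,C$ are proportional to $(t_i)$, $(t_i-1)$, $(t_i-2)$. So $\varphi$ contracts the curve obtained by varying $\lambda$.

### (c) Unbounded degree

**The cube has degree two.** The cube graph is $K_{4,4}$ minus a perfect matching. A general fibre of its map $\varphi$ corresponds to the rank-two completions of a $4\times4$ matrix $(z_{ij})$ with unknown diagonal. This completion problem is familiar (cf. [9]), and we include the count.

The rank-two matrices form an irreducible variety of dimension 12. So for general data, every completion has an invertible upper left $2\times2$ block. Two of the four minors bordering that block determine $z_{33}$ and $z_{44}$. The other two give
$$(z_{11}-a_{11})(z_{22}-a_{22})=(z_{12}-a_{12})(z_{21}-a_{21}),\qquad a_{ij}=z_{i4}z_{3j}/z_{34},$$
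and the same equation with $b_{ij}=z_{i3}z_{4j}/z_{43}$ in place of $a_{ij}$.

Their difference is linear in $z_{11},z_{22}$, so there are at most two isolated solutions. When $z_{12}=a_{12}$, $z_{21}=b_{21}$ and the other data are general, there are two simple solutions, $(a_{11},b_{22})$ and $(b_{11},a_{22})$. Up to monomial factors, their block determinants are $z_{31}z_{42}-z_{32}z_{41}$ and $z_{13}z_{24}-z_{14}z_{23}$, which are nonzero. Both solutions persist under perturbation, so the degree is two.

**Gluing multiplies degrees.** Suppose $G=G_1\cup G_2$, where the $G_i$ are connected, bipartite and rigid, and meet exactly in a 4-cycle.

The kinematic lattice of a bipartite graph is its cycle lattice. Since the intersection is connected, the lattice of $G$ is the sum of those of $G_1$ and $G_2$. So $\varphi_G$ has the same fibres as $(\varphi_{G_1},\varphi_{G_2})$.

The space $\mathcal M_{0,n}$ is dense in the irreducible variety $\mathcal M_{0,n_1}\times_{\mathcal M_{0,4}}\mathcal M_{0,n_2}$. Each $\varphi_{G_i}$ records the cross-ratio of the four common points. Hence the fibres on this fibre product are products of fibres. So $G$ is rigid, and
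$$\deg\varphi_G=\deg\varphi_{G_1}\cdot\deg\varphi_{G_2}.$$

**The construction.** Stack $k$ cubes face to face. The resulting graph has degree $2^k$, and its 4-cycles span its cycle space. Along each of these 4-cycles, glue a new copy of $K_{3,3}$. Call the result $G$.

The graph $K_{3,3}$ is copious and has degree one [1, Proposition 4.11 and Theorem 6.2]. So $G$ is rigid and has degree $2^k$. Moreover, $\mathcal K_G$ is the sum of the kinematic spaces of the glued copies, and each of these lies in $\Sigma_G$. Thus $G$ is copious.

### (d) A hypertree

An irreducible hypertree of triples [4] consists of $n-2$ triples on $n$ points. Every point lies in at least two triples, and any $j$ triples with $1<j<n-2$ cover at least $j+3$ points. Its graph joins the points that share a triple.

Let $P$ be the set of $(a,b,c)\in\mathbb Z^3$ with $|a|,|b|\le N$ and $|c|\le N^2$. Consider the triples
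$$\{(a+t,\ b+t\beta,\ c+t(a\beta-b)):t=0,1,2\},\qquad3\mid a,\quad\beta\in\{0,1,2,3\}.$$
Distinct triples with the same $\beta$ are disjoint, and triples with different $\beta$ share at most one point. As $N\to\infty$, the set $P$ contains $(4/3-o(1))|P|$ of them.

For large $N$ we can therefore choose an inclusion-minimal family $\Gamma$ of at least two triples that covers at most $|\Gamma|+2$ points. Two triples cover at least five points, so $|\Gamma|\ge3$.

By minimality, deleting any triple leaves at least $|\Gamma|+2$ covered points. So $\Gamma$ covers exactly $|\Gamma|+2$ points, each at least twice. It is an irreducible hypertree. Its graph is connected, since two subfamilies with disjoint supports would together cover at least $|\Gamma|+4$ points.

Assign to $(a,b,c)$ the vector $w=(p,q)\in\mathbb C^4$, with $p=(1,c)$ and $q=(a,b)$. These vectors are pairwise independent. They span dimension at least three, since two slopes $\beta$ occur. Direct substitution shows that vectors in a common triple are orthogonal for the symplectic form
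$$[p,p']-[q,q'].$$

Apply a general element of $Sp_4$ to all the vectors. The planes $p=0$ and $q=0$ are nondegenerate, and nondegenerate planes form a dense orbit in $\mathrm{Gr}(2,4)$. So the new $p_i$ are pairwise independent, as are the new $q_i$. They define two points of $\mathcal M_{0,n}$ with the same image under $\varphi$.

If these points were equal, then $q_i=\tau_igp_i$ with $g\in SL_2$, and $\tau_i\tau_j=1$ on edges. The graph is connected and contains a triangle, so all $\tau_i$ would be equal. The $w_i$ would then span only a plane, a contradiction. Hence $\varphi$ is not injective.

### (e) Connectivity seven

We adapt the construction of [10]. Replace each vertex of $H=K_{7,7}$ by a block $K_{7,7}$. Represent the 49 edges of $H$ by disjoint edges between blocks, using the seven vertices on one side of each block. The resulting graph is bipartite and has $n=196$.

Deleting at most six vertices leaves every block connected and destroys at most six linking edges. Since $H$ is 7-edge-connected, the graph is 7-connected.

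Each block has rank at most $2\cdot14-4=24$. Therefore
$$r(G)\le14\cdot24+49=385<388=\kappa+n-3,$$
and $G$ is not rigid. ∎
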